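# The structure of quantum Markov semigroups with Hamiltonian bounded below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deschamps, Fagnola, Sasso and Umanità proved that a uniformly continuous quantum Markov semigroup with atomic decoherence-free algebra splits into commuting noiseless and noisy parts. We remove both hypotheses. The Hamiltonian and the jump operators may be unbounded, provided the Hamiltonian is bounded below relative to the dissipation. The splitting then holds except possibly on a central summand of type III₁. This exception does occur, and without the lower bound the splitting can fail even for a type I factor. The main step is a theorem on von Neumann algebras: a factor that is mapped properly into itself by a positive-energy unitary group has type III₁. No invariant vector or state is assumed.

## 1. Introduction

Hilbert spaces are separable unless stated otherwise. Inner products are linear in the second variable.

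### 1.1 Setting

A *quantum Markov semigroup* (QMS) is a weak\* continuous semigroup $T=(T_t)_{t\ge0}$ of normal unital completely positive maps on $B(\mathsf h)$. Its *decoherence-free algebra* is
$$\mathcal N(T)=\{x:\ T_t(x^*x)=T_t(x)^*T_t(x),\ T_t(xx^*)=T_t(x)T_t(x)^*\text{ for all }t\ge0\}.$$
It is a $T$-invariant von Neumann algebra, and
$$T_t(axb)=T_t(a)T_t(x)T_t(b)\qquad(a,b\in\mathcal N(T),\ x\in B(\mathsf h)).\tag{1}$$
See [1, Proposition 1], whose proof does not use uniform continuity.

We use the usual unbounded form of the Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) equation. Let $G$ generate a strongly continuous contraction semigroup $P_t$ on $\mathsf h$. Let $L_\ell:D(G)\to\mathsf h$, $\ell\geq1$, be linear maps with
$$\mathfrak d(u):=\sum_\ell\|L_\ell u\|^2=-2\operatorname{Re}\langle u,Gu\rangle .$$
Put
$$\mathcal L(x)[v,u]=\langle Gv,xu\rangle+\langle v,xGu\rangle+\sum_\ell\langle L_\ell v,xL_\ell u\rangle .$$
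We say that $T$ *solves the GKSL equation* for $(G,L_\ell)$ if
$$\frac{d}{dt}\langle v,T_t(x)u\rangle=\mathcal L(T_t(x))[v,u]\qquad(t\ge0,\ x\in B(\mathsf h),\ u,v\in D(G)).\tag{2}$$
The right side is continuous in $t$, so (2) is equivalent to its integrated form. We do not require $T$ to be the minimal solution.

Formally $G=-iH-\frac12\sum L_\ell^*L_\ell$, so the quadratic form of the Hamiltonian is
$$\mathfrak e(u):=-\operatorname{Im}\langle u,Gu\rangle .$$
Our only hypothesis is that, for some $a,b\ge0$,
$$\mathfrak e(u)\ge-a\,\mathfrak d(u)-b\|u\|^2\qquad(u\in D(G)).\tag{SB}$$
It holds for every uniformly continuous QMS. It also holds whenever the Hamiltonian form is bounded below, whatever the jump operators are.

### 1.2 Previous results

The main theorem of Deschamps, Fagnola, Sasso and Umanità [1] assumes that $T$ is uniformly continuous and that $\mathcal N(T)=\bigoplus_iB(\mathsf k_i)\otimes1_{\mathsf m_i}$ is atomic. It gives
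$$L_\ell=\bigoplus_i1\otimes M^{(i)}_\ell,\qquad H=\bigoplus_i\big(K_i\otimes1+1\otimes M_0^{(i)}\big),$$
and a factorisation $T_t=T_t^{\rm df}\circ T_t^{\rm da}$ into commuting decoherence-free and decoherence-affected semigroups. The strongest related results I know are the following.

* Sasso and Umanità [2] remove atomicity and keep uniform continuity. They show that the centre of $\mathcal N(T)$ is fixed and that $H$ and the $L_\ell$ decompose over it. (For bounded generators, the factorisation itself follows from the Kadison–Sakai theorem on derivations.)
* Hasenöhrl and Caro [3] give normal forms for bounded generators with an invariant subalgebra.
* Carbone and Jenčová [4] assume a faithful normal invariant state, in which case $T$ acts on $\mathcal N(T)$ by automorphisms. They prove that $\mathcal N(T)$ is then atomic.
* For unbounded generators, Dhahri, Fagnola and Rebolledo [5] describe $\mathcal N(T)$ as a generalised commutant, under additional technical assumptions. Agredo, Fagnola and Poletti [6] compute it for Gaussian semigroups.

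### 1.3 New results

A von Neumann algebra is *of type III₁* if almost every factor in its central decomposition is of that type.

**Theorem A.** *Let $T$ be a QMS solving a GKSL equation that satisfies (SB), and put $N=\mathcal N(T)$.*

1. *There is a self-adjoint $A\ge0$ with $T_t(x)=e^{itA}xe^{-itA}$ for all $x\in N$ and $t\ge0$. The centre of $N$ is fixed pointwise. If $L_\ell$ is closable, its closure is affiliated with $N'$.*

2. *There is a largest central projection $z\in N$ such that $T_t(Nz)=Nz$ for all $t\geq 0$. The algebra $N(1-z)$ is zero or of type III₁.*

3. *There is a self-adjoint $K\ge0$, affiliated with $N$ and zero on $(1-z)\mathsf h$, and a QMS $T^{\rm da}$ such that*
$$T_t=T^{\rm df}_t\circ T_t^{\rm da}=T^{\rm da}_t\circ T_t^{\rm df},\qquad T_t^{\rm df}(x)=e^{itK}xe^{-itK}.$$
*The semigroup $T^{\rm da}$ fixes $Nz$ pointwise, and $\mathcal N(T^{\rm da})=N$. It solves a GKSL equation for operators $(G^0,L^0_\ell)$ such that*
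$$G=G^0-iK,\qquad L_\ell=L^0_\ell$$
*on a common core of $G$ and $G^0$. Every element of $Nz$ preserves $D(G^0)$ and commutes there with $G^0$ and all $L_\ell^0$.*

4. *We have $z=1$ if $N$ has no type III₁ summand. We also have $z=1$, whatever the type of $N$, if $|\mathfrak e(u)|\le a\,\mathfrak d(u)+b\|u\|^2$ on $D(G)$.*

In particular, the theorem of [1] remains true with uniform continuity replaced by (SB).

**Corollary.** *Under the hypotheses of Theorem A, suppose that $N=\bigoplus_iB(\mathsf k_i)\otimes1_{\mathsf m_i}$. Then $z=1$ and*
$$K=\bigoplus_iK_i\otimes1,\qquad e^{tG^0}=\bigoplus_i1\otimes e^{tG_i},\qquad L_\ell^0=1\otimes M_\ell^{(i)}\ \text{ on }\mathsf k_i\otimes_{\rm alg}D(G_i).$$
*There are QMSs $T^{(i)}$ on $B(\mathsf m_i)$, with $\mathcal N(T^{(i)})=\mathbb C1$, such that*
$$T_t(x\otimes y)=e^{itK_i}xe^{-itK_i}\otimes T^{(i)}_t(y)\qquad(x\in B(\mathsf k_i),\ y\in B(\mathsf m_i)).$$

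Section 6 shows that (SB) cannot be omitted and that $z\ne1$ can occur.

The difficulty, absent for bounded generators, is that the endomorphisms $T_t|_N$ need not be onto. Call $(N,U)$ a *half-sided pair* if $N$ is a von Neumann algebra, $U_t=e^{itA}$ with $A\ge0$, and
$$N_t:=U_tNU_t^*\subseteq N\qquad(t\ge0).$$
Call the pair *reversible* if $N_t=N$ for all $t$, or equivalently for one $t>0$.

**Theorem B.** *Let $(N,U)$ be a half-sided pair. Then $U$ commutes with the centre of $N$. There is a largest central projection $z$ such that $(Nz,Uz)$ is reversible, and $N(1-z)$ is zero or of type III₁.*

When $U$ fixes a vacuum vector, type III₁ theorems of this kind are due to Driessler, Longo, Wiesbrock and Borchers [7–10]. An open system provides no such vector. To my knowledge, Theorem B without an invariant vector is new, as is Theorem A for unbounded generators.

### 1.4 Tools

Besides basic Tomita–Takesaki theory and direct integrals, we use three known facts.

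**(BA)** *Borchers–Arveson theorem* [11, Theorem 3.2.46]. Let $A\ge0$, and let $R$ be a von Neumann algebra with $e^{itA}Re^{-itA}=R$ for all $t$. Then there is a self-adjoint $K\ge0$ affiliated with $R$ such that $\operatorname{Ad}e^{itA}=\operatorname{Ad}e^{itK}$ on $R$. In particular, if $R$ is abelian it is fixed pointwise.

**(C)** *Connes' structure theory* [12; 13, Chapter XII]. Let $N$ be a factor with separable predual that is not of type III₁.

* **(C1)** Some faithful normal state has a modular operator $\Delta$ with $\operatorname{spec}(\log\Delta)\ne\mathbb R$.
* **(C2)** There is a semifinite subalgebra $\mathcal P\subseteq N$, the range of a faithful normal conditional expectation, with $\mathcal P'\cap N\subseteq\mathcal P$. Moreover $N$ is generated by $\mathcal P$ and a unitary normalising $\mathcal P$.

For type III$_\lambda$ with $0\le\lambda<1$, these come from the invariant $S(N)$ and the discrete decomposition. For semifinite $N$, take $\mathcal P=N$ and a state whose density has spectrum in $\{0\}\cup\{c2^{-n}:n\geq0\}$.

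**(U)** If the Fourier transform of a finite complex measure on $[0,\infty)$ vanishes on an interval, then the measure is zero. This follows from holomorphic extension to a half-plane and Schwarz reflection.

## 2. Theorem B implies Theorem A

Let $T$ solve (2). Put $N=\mathcal N(T)$ and $\alpha_t=T_t|_N$, and let $\delta$ be the weak\* generator of $\alpha$. It is a closed $*$-derivation on a weak\* dense unital $*$-subalgebra $D(\delta)$.

If $x\in D(\delta)$ and $\|x\|<1$, the binomial series shows that $(1-x^*x)^{1/2}\in D(\delta)$. In particular, every self-adjoint such $x$ is the real part of a unitary in $D(\delta)$.

If $u_t,v_t\in D(G)$ are differentiable as $\mathsf h$-valued functions, then (2) gives the product rule
$$\frac d{dt}\langle v_t,T_t(x)u_t\rangle=\mathcal L(T_t(x))[v_t,u_t]+\langle \dot v_t,T_t(x)u_t\rangle+\langle v_t,T_t(x)\dot u_t\rangle.\tag{3}$$

The first lemma does not use (SB).

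**Lemma 1.** *For $x\in N$ we have $xP_t=P_t\alpha_t(x)$. For $x\in D(\delta)$ we have $xD(G)\subseteq D(G)$ and*
$$Gxu=xGu-\delta(x)u,\qquad L_\ell xu=xL_\ell u\qquad(u\in D(G)).$$

*Proof.* Let $[x_{ij}]$ be a positive operator matrix and let $u_i\in D(G)$. By (3), the function
$$s\mapsto\sum_{i,j}\langle P_{t-s}u_i,T_s(x_{ij})P_{t-s}u_j\rangle$$
has derivative $\sum_{\ell,i,j}\langle L_\ell P_{t-s}u_i,T_s(x_{ij})L_\ell P_{t-s}u_j\rangle\ge0$ on $[0,t]$. Hence $T_t-P_t^*(\cdot)P_t$ is completely positive.

For $x\in N$, apply this to the matrix $\begin{pmatrix}x^*x&x^*\\x&1\end{pmatrix}$ and the vector $(u,-\alpha_t(x)u)$. We obtain
$$\|xP_tu-P_t\alpha_t(x)u\|^2\le\langle u,(T_t(x^*x)-\alpha_t(x)^*\alpha_t(x))u\rangle=0 .$$

Now let $x\in D(\delta)$ and $u\in D(G)$. Then
$$t^{-1}(P_t-1)xu=t^{-1}P_t(x-\alpha_t(x))u+t^{-1}x(P_t-1)u$$
converges weakly to $-\delta(x)u+xGu$ as $t\downarrow0$. The weak and strong generators of $P$ coincide, which proves the assertion about $G$.

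Finally, (2) at $t=0$ gives $\mathcal L(y)[v,u]=\langle v,\delta(y)u\rangle$ for $y\in D(\delta)$. Therefore
$$\begin{aligned}\sum_\ell\|L_\ell xu-xL_\ell u\|^2&=\mathcal L(x^*x)[u,u]-\mathcal L(x)[xu,u]-\mathcal L(x^*)[u,xu]+\mathcal L(1)[xu,xu]\\&=\langle u,(\delta(x^*x)-x^*\delta(x)-\delta(x^*)x)u\rangle=0.\end{aligned}$$
In the first equality all terms containing $G$ cancel. ∎

**Lemma 2.** *Under (SB) there is a self-adjoint $A\ge0$ with $\alpha_t=\operatorname{Ad}e^{itA}|_N$ for all $t\ge0$.*

*Proof.* Put $c=i-2(a+1)$ and $Y=cG+b+1$. On $D(G)$ define
$$q(v,u)=\tfrac12(\langle v,Yu\rangle+\langle Yv,u\rangle).$$
Then
$$q(u,u)=\mathfrak e(u)+(a+1)\mathfrak d(u)+(b+1)\|u\|^2\ge\mathfrak d(u)+\|u\|^2 .$$
It follows that $|\langle u,Yu\rangle|\le Cq(u,u)$, so $Y$ is sectorial. The form of a sectorial operator is closable [14, Theorem VI.1.27], and hence so is its real part $q$. Let $A$ be the positive self-adjoint operator associated with the closure, and let $V$ be its form domain.

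For $x\in D(\delta)$, Lemma 1 gives $[Y,x]=-c\delta(x)$ on $D(G)$. Hence
$$q(v,xu)-q(x^*v,u)=\tfrac12(\bar c-c)\langle v,\delta(x)u\rangle=-i\langle v,\delta(x)u\rangle.\tag{4}$$
If $\|x\|<1$ and $y=(1-x^*x)^{1/2}$, then (4) yields
$$q(xu,xu)+q(yu,yu)\le q(u,u)+(\|\delta(x)\|+\|\delta(y)\|)\|u\|^2 .$$
So every $x\in D(\delta)$ acts boundedly on $V$, and (4) extends to $V$. Consequently $xD(A)\subseteq D(A)$ and $i[A,x]=\delta(x)$ on $D(A)$.

For $x\in D(\delta)$ and $u,v\in D(A)$, the function
$$s\mapsto\langle e^{i(s-t)A}v,\alpha_s(x)e^{i(s-t)A}u\rangle$$
therefore has derivative zero on $[0,t]$. Thus $\alpha_t(x)=e^{itA}xe^{-itA}$. By normality this extends to $N$. ∎

**Proof of Theorem A, assuming Theorem B.**

*Parts 1 and 2.* By Lemma 2, $(N,e^{itA})$ is a half-sided pair, so Theorem B applies. If $L_\ell$ is closable, Lemma 1 gives $x\overline{L_\ell}\subseteq\overline{L_\ell}x$ for $x\in D(\delta)$. This relation passes to strong limits, and hence to all $x\in N$.

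*Part 3.* Apply (BA) to $Nz$, and extend the resulting $K$ by zero on $(1-z)\mathsf h$. Put $k_t=e^{itK}$ and $e_n=1_{[0,n]}(K)$. Bounded Borel functions of $K$ are fixed by $\alpha$. By Lemma 1 they commute with $P_t$, $G$ and $L_\ell$.

By (1), $\operatorname{Ad}k_s$ commutes with $T_t$. So $T_t^{\rm da}:=\operatorname{Ad}k_{-t}\circ T_t$ is a QMS, and it fixes $Nz$ pointwise. Since $T_t^{\rm da}$ is $T_t$ followed by an automorphism, $\mathcal N(T^{\rm da})=N$.

Let $G^0$ generate the contraction semigroup $P_tk_t$. For $x\in Nz$,
$$xP_tk_t=P_t\alpha_t(x)k_t=P_tk_tx,$$
so $x$ preserves $D(G^0)$ and commutes with $G^0$.

The space $\mathcal D=\bigcup_ne_nD(G)=\bigcup_ne_nD(G^0)$ is a core for both generators, and $G^0=G+iK$ on it. For $u\in\mathcal D$ we have $\sum\|L_\ell u\|^2=-2\operatorname{Re}\langle u,G^0u\rangle$. Hence the maps $L_\ell|_{\mathcal D}$ extend by graph-norm continuity to maps $L_\ell^0$ on $D(G^0)$ satisfying the same identity.

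For $u,v\in\mathcal D$, apply (3) to
$$\langle v,T^{\rm da}_t(x)u\rangle=\langle k_tv,T_t(x)k_tu\rangle .$$
This gives the GKSL equation for $(G^0,L_\ell^0)$ on $\mathcal D$. Its integrated form extends to $D(G^0)$ by continuity.

Let $x\in Nz$. Then $x_n=e_nxe_n$ lies in $D(\delta)$, so $L_\ell^0x_nu=x_nL_\ell^0u$ on $\mathcal D$, and hence on $D(G^0)$. Since $x_n$ commutes with $G^0$, we have $x_nu\to xu$ in the graph norm. Thus $L^0_\ell xu=xL^0_\ell u$.

*Part 4.* The first statement follows from part 2.

Assume the two-sided bound. Then $\mathfrak d+\|\cdot\|^2$ is equivalent to $q$, so $\mathfrak d$ is closable. Let $\Lambda\ge0$ be the operator of its closure. For a unitary $w\in D(\delta)$, Lemma 1 gives
$$\langle wu,Gwu\rangle=\langle u,Gu\rangle-\langle u,w^*\delta(w)u\rangle,$$
and $w^*\delta(w)$ is skew-adjoint. Taking real and imaginary parts,
$$\mathfrak d(wu)=\mathfrak d(u),\qquad|\langle u,w^*\delta(w)u\rangle|\le2a\,\mathfrak d(u)+2b\|u\|^2 .$$
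These unitaries generate $N$, so $\Lambda$ is affiliated with $N'$.

Let $z_n$ be the central support of $p_n=1_{[0,n]}(\Lambda)\in N'$. Restriction is an isomorphism $Nz_n\to Np_n$, so
$$\|\delta(w)z_n\|=\|w^*\delta(w)p_n\|\le2(an+b).$$
Hence $\|\delta(x)z_n\|\le C_n\|x\|$ on $D(\delta)$. As $z_n$ is fixed by $\alpha$, we get $\|(\alpha_t(x)-x)z_n\|\le C_nt\|x\|$ on $D(\delta)$, and then on $N$ by Kaplansky's density theorem. So $\alpha_t$ is invertible on $Nz_n$ for small $t$, which gives $z_n\le z$. Since $z_n\uparrow1$, we have $z=1$. ∎

**Proof of the Corollary.** By part 4, $z=1$. The block forms follow because $e^{itK}\in N$, while $e^{tG^0}$ and $L_\ell^0(1-G^0)^{-1}$ lie in $N'$.

By (1), $T_t^{\rm da}$ is an $N$-bimodule map, so it preserves each summand $1\otimes B(\mathsf m_i)$ of $N'$. This defines $T^{(i)}$ and gives the product formula. If $y\in\mathcal N(T^{(i)})$, then $1\otimes y\in\mathcal N(T^{\rm da})=N$, so $y$ is a scalar. ∎

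## 3. Theorem B: the centre and the type I case

In Sections 3–5, $(N,U)$ is a half-sided pair on $\mathsf h$, and $\alpha_t=\operatorname{Ad}U_t|_N$ for $t\ge0$. The algebras $N_t$, $t\in\mathbb R$, decrease in $t$. Also $U_{-t}N'U_t\subseteq N'$ for $t\ge0$.

**Lemma 3.** *$U$ commutes with the centre $Z(N)$.*

*Proof.* For $s\le t$ we have $Z(N_s)\subseteq N_s'\subseteq N_t'$ and $Z(N_t)\subseteq N_t$. So the algebras $Z(N_t)$, $t\in\mathbb R$, generate an abelian algebra normalised by $U$. Apply (BA). ∎

It follows that $A$ decomposes along the central decomposition $N=\int^\oplus N^\gamma\,d\mu(\gamma)$. Almost every fibre $(N^\gamma,U^\gamma)$ is a half-sided pair: check the inclusions at rational times and use continuity. The set $\{\gamma:(N^\gamma)_1=N^\gamma\}$ is measurable, and its indicator is the largest reversible central projection $z$. Theorem B is thus reduced to the following statement.

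> **(∗)** A half-sided pair whose algebra is a factor not of type III₁ is reversible.

We first treat type I, which is also used in the general case.

**Lemma 4.** *A half-sided pair with $N$ of type I is reversible.*

*Proof.* By disintegration we may assume $N=B(\mathsf k)\otimes1$ on $\mathsf h=\mathsf k\otimes\mathsf m$. On $\mathsf h\otimes\mathsf h$, let $S\in N\bar\otimes N$ exchange the two copies of $\mathsf k$, and let $\Sigma$ exchange the two copies of $\mathsf h$. Put
$$S_t=(U_t\otimes U_t)S(U_t\otimes U_t)^*\in N_t\bar\otimes N_t .$$
The operator $\Sigma$ commutes with $S$ and with $U_t\otimes U_t$, hence with $S_t$. Moreover $SXS=\Sigma X\Sigma$ for all $X\in N\bar\otimes N$. Taking $X=S_t$ with $t\ge0$ gives $SS_tS=S_t$.

So the $S_t$, $t\in\mathbb R$, generate an abelian algebra. It is normalised by $U\otimes U$, whose generator is positive. By (BA), $S=S_t\in N_t\bar\otimes N_t$. The slices $(\mathrm{id}\otimes\psi)(S)$, $\psi\in B(\mathsf h)_*$, generate $N$. Hence $N\subseteq N_t$. ∎

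To prove (∗), we may replace $(\mathsf h,N,A)$ by
$$(\mathsf h\otimes\ell^2\otimes\ell^2,\quad N\bar\otimes B(\ell^2)\otimes1,\quad A\otimes1\otimes1).$$
This affects neither reversibility nor whether $N$ is of type III₁.

**Lemma 5.** *After this replacement, $N$ has a cyclic and separating unit vector $\xi\in D(A)$.*

*Proof.* View vectors as matrices with entries in the original space. Let $\mathcal F$ be the set of finite matrices with entries in the domain of the original generator. It is dense in the Hilbert space, and dense in $D(A)$ for the graph norm.

For $\eta\in\mathcal F$ and $\varepsilon>0$, the set
$$O=\{\zeta\in D(A):\operatorname{dist}(\eta,N\zeta)<\varepsilon\}$$
is open in $D(A)$. It is also dense. Indeed, given $\zeta\in\mathcal F$, let $v\in N$ be a power of the unilateral shift on the first $\ell^2$, so high that $v^*\zeta=0$. Then $c^{-1}v^*(\zeta+cv\eta)=\eta$, so $\zeta+cv\eta\in O$ for all $c\ne0$.

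The same holds for $N'$, using the second $\ell^2$. Apply Baire's theorem, with $\eta$ in a countable dense subset of $\mathcal F$ and $\varepsilon=1/n$. ∎

From now on, $N$ is a factor not of type III₁ and $\xi$ is as in Lemma 5. Then $N$ is in standard form, so every faithful normal state is given by a cyclic and separating vector in $\mathsf h$.

## 4. A uniform energy estimate

Write $\mathrm B_r(N)$ for the closed ball of radius $r$ in $N$. Let $\Omega$ be a cyclic and separating unit vector, with modular objects $\Delta$ and $J$.

Call a set $\mathcal S\subseteq\mathsf h$ *controlled* if for each $\varepsilon>0$ there is $r$ such that every $\eta\in\mathcal S$ lies within $\varepsilon$ of $\mathrm B_r(N)\Omega$ and within $\varepsilon$ of $\mathrm B_r(N')\Omega$.

This notion does not depend on $\Omega$. Indeed, if $\Omega'$ is another cyclic and separating vector, choose $x_0\in N$ with $\|\Omega-x_0\Omega'\|<\varepsilon/r$. Then $\mathrm B_r(N)\Omega$ lies within $\varepsilon$ of $\mathrm B_{r\|x_0\|}(N)\Omega'$. The same argument applies to $N'$. Note also that $\Delta^{is}$ maps controlled sets to controlled sets.

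**Proposition 6.** *If $\mathcal S$ is controlled, then*
$$\lim_{t\downarrow0}\ \sup_{\eta\in\mathcal S}\ \langle\eta,(1-e^{-tA})\eta\rangle=0.$$

The proof uses two choices of $\Omega$: a vector whose modular spectrum has a gap, and the vector $\xi\in D(A)$. The next two lemmas hold for every choice.

**Lemma 7.**

*(a) If $\mathcal S$ is controlled, then $\sup_{\eta\in\mathcal S}\|1_{\{|\log\Delta|>m\}}\eta\|\to0$ as $m\to\infty$.*

*(b) Each set $\Delta^{1/4}\mathrm B_r(N)\Omega$ is controlled. Conversely, given $\varepsilon>0$, every controlled set lies within $\varepsilon$ of one of these sets.*

*Proof.* Part (a) follows from $\|\Delta^{1/2}x\Omega\|\le\|x\|$ for $x\in N$ and $\|\Delta^{-1/2}y\Omega\|\le\|y\|$ for $y\in N'$.

For (b), let $g\in C_c^\infty(\mathbb R)$. Then $g(\log\Delta)=\int k(s)\Delta^{is}ds$ with $k\in L^1(\mathbb R)$. So
$$g(\log\Delta)\,\mathrm B_r(N)\Omega\subseteq \mathrm B_{r\|k\|_1}(N)\Omega,\quad\text{and likewise for }N'.\tag{5}$$
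Choose $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-m,m]$. For $x\in N$,
$$\|(1-\chi)(\log\Delta)\Delta^{1/4}x\Omega\|^2\le e^{-m/2}\big(\|x\Omega\|^2+\|\Delta^{1/2}x\Omega\|^2\big)\le2e^{-m/2}\|x\|^2 .$$
Also $\Delta^{1/4}x\Omega=\Delta^{-1/4}Jx^*J\Omega$. The first assertion follows from (5) with $g(\lambda)=\chi(\lambda)e^{\pm\lambda/4}$.

Conversely, by (a), the vectors of a controlled set are uniformly close to vectors $\chi(\log\Delta)x\Omega$ with $x\in\mathrm B_r(N)$, for suitable $m$ and $r$. Such a vector equals $\Delta^{1/4}g(\log\Delta)x\Omega$ with $g(\lambda)=\chi(\lambda)e^{-\lambda/4}$. Apply (5). ∎

The next lemma is a quantitative form of Borchers' commutation theorem [15]. The analytic function comes from Florig's proof [16] of that theorem. Here we estimate the error caused by the non-invariance of $\Omega$.

**Lemma 8.** *Put $\epsilon(\tau)=\|U_\tau\Omega-\Omega\|$. For $\eta_1,\eta_2\in\Delta^{1/4}\mathrm B_1(N)\Omega$, $t>0$ and $s\in\mathbb R$,*
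$$\big|\langle\eta_1,(\Delta^{is}e^{-te^{2\pi s}A}\Delta^{-is}-e^{-tA})\eta_2\rangle\big|\le\frac4\pi\left|\int_1^{e^{2\pi s}}\!\!\int_{\mathbb R}\frac{\epsilon(t\lambda)}{\lambda^2+r^2}\,d\lambda\,dr\right|.\tag{6}$$
*For fixed $s$, the right side tends to $0$ as $t\downarrow0$. If $\Omega\in D(A)$, it is at most $C\sqrt t$, uniformly in $s\le0$.*

*Proof.* Write $\eta_j=\Delta^{1/4}x_j\Omega$. Splitting into real and imaginary parts, it suffices to prove (6) with constant $1/\pi$ when $x_1,x_2$ are self-adjoint contractions. Put $x=x_2$ and $y=Jx_1J$, and write $U(w)=e^{iwA}$ for $\operatorname{Im}w\ge0$. The function
$$F(\zeta)=\langle\Delta^{-i\bar\zeta}y\Omega,\ U(te^{2\pi\zeta})\Delta^{-i\zeta}x\Omega\rangle$$
is bounded and continuous on the strip $0\le\operatorname{Im}\zeta\le\frac12$, and holomorphic inside. Since $\Delta^{-1/4}y\Omega=\eta_1$,
$$F(s+i/4)=\langle\eta_1,\Delta^{is}e^{-te^{2\pi s}A}\Delta^{-is}\eta_2\rangle .$$

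Let $\tau=te^{2\pi s}$, $x_s=\Delta^{-is}x\Delta^{is}\in N$ and $y_s=\Delta^{-is}y\Delta^{is}\in N'$. On the two boundary lines,
$$F(s)=\langle\Omega,\ y_s\,(U_\tau x_sU_{-\tau})\,U_\tau\Omega\rangle,$$
$$F(s+i/2)=\langle\Omega,\ (Jy_sJ)\,(U_{-\tau}Jx_sJU_\tau)\,U_{-\tau}\Omega\rangle .$$
In each line, the two factors before $U_{\pm\tau}\Omega$ are self-adjoint contractions, one in $N$ and one in $N'$. Their product is therefore a self-adjoint contraction. Hence $|\operatorname{Im}F|\le\epsilon(\pm\tau)$ on these lines.

Put $f(e^{2\pi\zeta})=F(\zeta)$. Then $f$ is bounded and holomorphic in the upper half-plane, and $|\operatorname{Im}f(\lambda)|\le\epsilon(t\lambda)$ for real $\lambda\ne0$. The Poisson representation of $\operatorname{Im}f$ gives
$$f'(w)=\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}f(\lambda)}{(\lambda-w)^2}\,d\lambda .$$
Integrating from $w=i$ to $w=ie^{2\pi s}$ proves (6).

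The limit for fixed $s$ follows by dominated convergence. If $\Omega\in D(A)$, then $\epsilon(\tau)\le\min(2,|\tau|\,\|A\Omega\|)\le C|\tau|^{1/2}$. The inner integral in (6) is then at most $C'\sqrt{t/r}$, which is integrable over $0<r<1$. ∎

**Lemma 9.** *Let $(\eta_n)$ be a controlled sequence and let $0<t_n\to0$. If $f\in C_0([0,\infty))$ and $f(0)=0$, then $f(t_nA)\eta_n\to0$.*

*Proof.* By (C1), choose $\Omega$ so that $\operatorname{spec}(\log\Delta)$ misses a nonempty open interval $I$.

*Step 1: for every $f\in C_0([0,\infty))$, the sequence $f(t_nA)\eta_n$ is controlled.*

First let $f(E)=\int_0^\infty k(s)e^{isE}ds$ with $k\in L^1(0,\infty)$. For $x\in N$,
$$\Big\|f(t_nA)x\Omega-\Big(\int_0^\infty k(s)\alpha_{st_n}(x)\,ds\Big)\Omega\Big\|\le\|x\|\int_0^\infty|k(s)|\,\epsilon(st_n)\,ds .$$
The last integral tends to $0$. This gives the required approximation by a set $\mathrm B_r(N)\Omega$ for all large $n$. The finitely many remaining $n$ are handled by cyclicity.

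By (U) and the Hahn–Banach theorem, such functions $f$ are uniformly dense in $C_0([0,\infty))$. Since $(\eta_n)$ is bounded, the approximation property holds for all $f$. For $N'$, argue in the same way with $e^{-isE}$, using $U_{-s}N'U_s\subseteq N'$.

*Step 2: for controlled sequences $(\zeta_n)$ and $(\zeta_n')$, $g\in C_0([0,\infty))$ and $s\in\mathbb R$,*
$$\langle\zeta_n,[\Delta^{is}g(e^{2\pi s}t_nA)\Delta^{-is}-g(t_nA)]\zeta_n'\rangle\to0 .\tag{7}$$

For $g(E)=e^{-cE}$ with $c>0$, this follows from Lemmas 7(b) and 8. These exponentials span a dense subspace of $C_0([0,\infty))$.

*Step 3: conclusion.* We may assume that $f$ has compact support in $(0,\infty)$. Put $\zeta_n=f(t_nA)\eta_n$, which is controlled by Step 1. Choose a real $g\in C_c((0,\infty))$ equal to $1$ on $\operatorname{supp}f$.

There is $s_0$ such that $g(e^{2\pi s}\,\cdot)f=0$ for $|s|\ge s_0$. Taking $\zeta_n'=\Delta^{is}\zeta_n$ in (7) gives
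$$\langle\zeta_n,\Delta^{is}\zeta_n\rangle\to0\qquad(|s|\ge s_0).$$

Let $\nu_n$ be the spectral measure of $\log\Delta$ in the vector $\zeta_n$. By Lemma 7(a), these measures form a bounded tight family. If $\nu$ is the weak limit of a subsequence, its Fourier transform has compact support. So $\nu$ has a real-analytic density. But $\nu(I)=0$, and therefore $\nu=0$. Hence $\|\zeta_n\|^2=\nu_n(\mathbb R)\to0$. ∎

**Proof of Proposition 6.** Now let $\Delta$ be the modular operator of $\xi\in D(A)$. By Lemma 7(b), it suffices to treat $\mathcal S=\Delta^{1/4}\mathrm B_1(N)\xi$.

Fix $\eta\in\mathcal S$, and put $\eta_n=\Delta^{in}\eta\in\mathcal S$ and $t_n=e^{-2\pi n}$. Lemma 8 with $s=-n$ gives
$$|\langle\eta,e^{-tA}\eta\rangle-\langle\eta_n,e^{-tt_nA}\eta_n\rangle|\le C\sqrt t ,$$
with $C$ independent of $\eta$, $n$ and $t$.

For $t,t'>0$, apply Lemma 9 to the controlled sequence $(\eta_n)$ and $f(E)=e^{-t'E}-e^{-tE}$. Letting $n\to\infty$ gives
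$$|\langle\eta,(e^{-t'A}-e^{-tA})\eta\rangle|\le C(\sqrt t+\sqrt{t'}).$$
Now let $t'\downarrow0$. We obtain $\langle\eta,(1-e^{-tA})\eta\rangle\le C\sqrt t$ for all $\eta\in\mathcal S$. ∎

## 5. End of the proof of Theorem B

We use Proposition 6 to extend $\alpha$, with positive energy, to a type I algebra. Lemma 4 then applies. We first need a suitable finite subalgebra of $N$.

**Lemma 10.** *There are a faithful normal state $\varphi$ on $N$ and a von Neumann subalgebra $Q$ of its centraliser such that:*

*(a) $Q'\cap N\subseteq Q$;*

*(b) every injective normal $*$-endomorphism $\beta$ of $N$ that fixes $Q$ pointwise is onto.*

*Proof.* Take $\mathcal P$, the expectation $E:N\to\mathcal P$, and the normalising unitary $w$ from (C2). Let $\operatorname{Tr}$ be a faithful normal semifinite trace on $\mathcal P$. Choose projections $f_n\in\mathcal P$ of finite trace with $\sum f_n=1$. Put
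$$Q=\bigoplus_nf_n\mathcal Pf_n,\qquad\varphi(x)=\sum_nc_n\operatorname{Tr}(f_nE(x)f_n),$$
where the constants $c_n>0$ make $\varphi$ a state. Then $\varphi$ is faithful and normal, and $Q$ lies in its centraliser.

For a subalgebra $R\subseteq N$ and a projection $e\in R$, we have the standard identity $(eRe)'\cap eNe=(R'\cap N)e$. It gives
$$Q'\cap N=\bigoplus_n(\mathcal P'\cap N)f_n\subseteq Q,$$
which is (a).

For (b), note that the spaces $f_m\mathcal Pw^kf_n$, $k\in\mathbb Z$, span a weak\* dense subspace of $N$. Let $x$ belong to one of them, with polar decomposition $x=v|x|$. Then $v$ belongs to the same space. Consequently $|x|\in Q$, $e:=v^*v\in Q$ and $vQv^*\subseteq Q$.

The partial isometries $v$ and $\beta(v)$ have the same initial and final projections. So $c=v^*\beta(v)$ is a unitary of $eNe$, and $\beta(v)=vc$. For $y\in eQe$,
$$cy=v^*\beta(vy)=v^*\beta\big((vyv^*)v\big)=yv^*\beta(v)=yc .$$
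Thus $c\in(Q'\cap N)e\subseteq Q$, and $x=\beta(vc^*|x|)$. Since $\beta(N)$ is weak\* closed, $\beta$ is onto. ∎

Let $\Omega$ be a cyclic and separating vector representing $\varphi$, with modular conjugation $J$. Let $\mathcal U$ be the unitary group of $Q$. Then
$$u\Omega=Ju^*J\Omega\qquad(u\in\mathcal U).\tag{8}$$

**Lemma 11.** *There is a state $\omega$ on $B(\mathsf h)$, not necessarily normal, such that:*

*(a) $\omega|_N=\varphi$;*

*(b) $\omega(x^*(1-e^{-tA})x)\to0$ as $t\downarrow0$, for each $x\in N$;*

*(c) $\omega(u^*U_{-t}xu)=\omega(U_{-t}x)$ for $t\ge0$, $x\in N$ and $u\in\mathcal U$.*

*Proof.* Let $(u_j)_{j\ge1}$ be strongly dense in $\mathcal U$, and put $\Phi(X)=\sum_j2^{-j}u_j^*Xu_j$. Let $\omega$ be a weak\* cluster point of the states
$$\omega_n(X)=\frac1n\sum_{k=0}^{n-1}\langle\Omega,\Phi^k(X)\Omega\rangle .$$
Each $\omega_n$ is a countable convex combination of the vector states of $u\Omega$, $u\in\mathcal U$. This gives (a).

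For fixed $x\in N$, the set $\{xu\Omega:u\in\mathcal U\}$ is controlled. Indeed, it lies in $\mathrm B_{\|x\|}(N)\Omega$. Also, if $y\in N'$ and $\|x\Omega-y\Omega\|<\varepsilon$, then $\|xu\Omega-Ju^*Jy\Omega\|<\varepsilon$ by (8). So (b) follows from Proposition 6.

For (c), fix $t\ge0$. Consider the strongly continuous unitary representation $R(u)=\alpha_t(u)JuJ$ of $\mathcal U$. We have
$$u^*U_{-t}xu=U_{-t}\,\alpha_t(u^*)xu,\qquad\alpha_t(u^*)xu\,\Omega=R(u)^*x\Omega .\tag{9}$$
Put $\Gamma=\sum_j2^{-j}R(u_j)^*$. By (9),
$$\langle\Omega,\Phi^k(U_{-t}x)\Omega\rangle=\langle U_t\Omega,\Gamma^kx\Omega\rangle .$$
The mean ergodic theorem gives $\omega(U_{-t}x)=\langle U_t\Omega,\Pi x\Omega\rangle$, where $\Pi$ is the orthogonal projection onto the fixed vectors of $\Gamma$.

By strict convexity, these vectors are fixed by every $R(u_j)$, and hence by every $R(u)$. So $\Pi R(u)^*=\Pi$, and (c) follows from (9). ∎

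**Proof of (∗).** Let $\mathcal A=\operatorname{span}\{U_{-t}x:t\ge0,\ x\in N\}$. Since $xU_{-t}=U_{-t}\alpha_t(x)$, this is a unital algebra, and $\mathcal A^*\mathcal A\subseteq\mathcal A+\mathcal A^*$.

Let $(\pi,\mathcal H,\Omega_0)$ be the GNS representation of $\omega$. The space $\mathcal H$ may be nonseparable. Put
$$\mathcal K=\overline{\pi(\mathcal A)\Omega_0},\qquad\mathcal K_0=\overline{\pi(N)\Omega_0}.$$
By Lemma 11(a), the map $\pi(x)\Omega_0\mapsto x\Omega$ identifies $\mathcal K_0$ with $\mathsf h$.

*Step 1: positive energy on $\mathcal K$.* Let $\mathcal H_c$ be the essential subspace of the representation $f\mapsto\pi(f(A))$ of $C_0([0,\infty))$. On $\mathcal H_c$ this representation is the functional calculus of a self-adjoint operator $\tilde A\ge0$, and $\pi(U_t)$ restricts to $W_t=e^{it\tilde A}$.

By Lemma 11(b), $\pi(e^{-tA})\pi(x)\Omega_0\to\pi(x)\Omega_0$ for $x\in N$. So $\mathcal K_0\subseteq\mathcal H_c$, and $\mathcal K$ is the closed span of the spaces $W_{-t}\mathcal K_0$, $t\ge0$. In particular, $\mathcal K$ is separable. It is invariant under $W_t$ for $t\le0$, and hence for all $t$ by (U).

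The algebra $\pi(N)$ also preserves $\mathcal K$. Its representation there is normal, because the vectors $\pi(U_{-t}x)\Omega_0$ are total and define the normal functionals $y\mapsto\varphi(x^*\alpha_t(y)x)$. From now on we restrict $\pi(N)$ and $W$ to $\mathcal K$.

*Step 2: a type I half-sided pair.* By Lemma 11(c), $\omega(u^*X^*Yu)=\omega(X^*Y)$ for $X,Y\in\mathcal A$ and $u\in\mathcal U$. Hence
$$\rho(u)\pi(X)\Omega_0=\pi(Xu)\Omega_0\qquad(X\in\mathcal A)$$
defines unitaries $\rho(u)$ on $\mathcal K$. They commute with $\pi(\mathcal A)$, and so with $\pi(N)$ and $W$.

Let $M$ be the von Neumann algebra generated by $\pi(N)$ and $\rho(\mathcal U)$. Since $W_t\pi(x)W_t^*=\pi(\alpha_t(x))$ for $t\ge0$, the pair $(M,W)$ is half-sided.

The subspace $\mathcal K_0\cong\mathsf h$ reduces $M$. On it, $\pi(x)$ acts as $x$, and $\rho(u)$ acts as $Ju^*J$ by (8). So $M$ restricts to
$$M_0=N\vee JQJ .$$
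The commutant $M_0'=J(N\cap Q')J$ is abelian by Lemma 10(a). Hence $M_0$ is of type I.

Let $p\in Z(M)$ be the central support of the projection onto $\mathcal K_0$. Restriction to $\mathcal K_0$ is an isomorphism $Mp\to M_0$. By Lemma 3, $p$ commutes with $W$. By Lemma 4, $(Mp,Wp)$ is reversible. By (BA), $\operatorname{Ad}W_1$ is an inner automorphism of $Mp$.

*Step 3: return to $N$.* Transporting this automorphism to $M_0$, we obtain a unitary $v\in M_0$ such that
$$vxv^*=\alpha_1(x)\quad(x\in N),\qquad v\in(JQJ)'.$$
From $vNv^*\subseteq N$ we get $v^*N'v\subseteq N'$. Thus
$$\beta(x)=Jv^*(JxJ)vJ$$
defines an injective normal $*$-endomorphism of $N$, and it fixes $Q$ pointwise. By Lemma 10(b) it is onto. So $v^*N'v=N'$, and therefore $N_1=vNv^*=N$. ∎

This completes the proofs of Theorems B and A.

## 6. Sharpness

**Proposition 12.** *Let $H$ be self-adjoint, and let $R\subseteq B(\mathsf h)$ be a von Neumann algebra with $e^{itH}Re^{-itH}\subseteq R$ for $t\ge0$. There is a QMS $T$ solving a GKSL equation with Hamiltonian $H$ and bounded jump operators, such that $\mathcal N(T)=R$ and $T_t=\operatorname{Ad}e^{itH}$ on $R$.*

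*Proof.* Choose self-adjoint operators $L_\ell$ that generate $R'$, with $\sum\|L_\ell\|^2<\infty$. Put
$$\mathcal L_0(x)=-\tfrac12\sum_\ell[L_\ell,[L_\ell,x]].$$
Let $T$ be the bounded perturbation of $\gamma_t=\operatorname{Ad}e^{itH}$ by $\mathcal L_0$. It is a QMS solving (2) with $G=-iH-\frac12\sum L_\ell^2$, and it is the unique solution of
$$T_t(x)=\gamma_t(x)+\int_0^t\gamma_{t-s}\big(\mathcal L_0(T_s(x))\big)\,ds .$$
Since $\mathcal L_0$ vanishes on $R$, we have $T_t=\gamma_t$ on $R$. Hence $R\subseteq\mathcal N(T)$. Lemma 1 gives $\mathcal N(T)\subseteq\{L_\ell\}'=R$. ∎

**Example 1: (SB) cannot be omitted.** Let $\mathsf h$ be the Bose Fock space
$$\Gamma(L^2(\mathbb R))=\Gamma(L^2(\mathbb R_+))\otimes\Gamma(L^2(\mathbb R_-)).$$
Let $e^{itH}$ be second-quantised right translation, and let $R=B(\Gamma(L^2(\mathbb R_+)))\otimes1$. Proposition 12 gives a QMS whose decoherence-free algebra is the type I factor $R$. For $t>0$, $T_t(R)$ is the proper subalgebra associated with $L^2(t,\infty)$. So the factorisation in the Corollary is impossible.

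**Example 2: the type III₁ exception occurs.** We use the half-line algebra of the $U(1)$-current. Let $\mathsf h$ be the Bose Fock space over $L^2((0,\infty),p\,dp)$, and let $H\ge0$ be the second quantisation of multiplication by $p$. Let $R$ be generated by the Weyl operators of
$$\hat f(p)=\int f(s)e^{ips}ds,\qquad f\in C_c^\infty((0,\infty);\mathbb R).$$
For $t>0$, the algebra $R_t=e^{itH}Re^{-itH}$ is generated by those with $\operatorname{supp}f\subset(t,\infty)$.

The symplectic form $\operatorname{Im}\langle\hat f,\hat g\rangle$ is a nonzero multiple of $\int fg'$. So the Weyl operator of a nonzero $f$ supported in $(0,t)$ commutes with $R_t$ but not with $R$. Hence $R_t\subsetneq R$. Proposition 12 now gives a QMS with positive Hamiltonian and bounded jump operators for which $z\ne1$.
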